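\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\dP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\liml}{\stackrel{\mathcal L}{\longrightarrow}}

\title{An efficient Robbins--Monro procedure for the shift\\ of a periodic regression function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with the recursive estimation of the shift of an unknown symmetric periodic function, observed with noise at random times. We construct a Robbins--Monro algorithm that learns its own estimating function. Whenever the efficient Fisher information is finite, the algorithm attains the semiparametric information bound, with no knowledge of the shape, the design density or the noise distribution. We prove almost sure convergence, asymptotic normality, a law of iterated logarithm and a quadratic strong law, all with the optimal constant. When the information is infinite, the error is of smaller order than $n^{-1/2}$, provided that the design density is known, or that the shape and the design density have a joint regularity greater than $1/2$. This threshold is exact: at joint regularity $1/2$, no estimator satisfies the same limit theorem.
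\end{abstract}

\section{Introduction}

Many signals repeat a fixed pattern, and what one wishes to measure is the phase. Heartbeats, circadian rhythms and seasonal records are familiar examples. The shape-invariant models of Lawton, Sylvestre and Maggio \cite{LSM} describe such data without imposing a parametric form on the pattern. Their simplest instance is
\begin{equation}\label{model}
Y_n=f(X_n-\theta)+\veps_n,\qquad n\ge1,
\end{equation}
where $f$ is an unknown even function of period $1$, and $(X_n)$ and $(\veps_n)$ are independent sequences, each made of independent and identically distributed random variables. The observation times $X_n$ have a density $g$ on $[-1/2,1/2]$. The parameter of interest is the shift $\theta$.

Bercu and Fraysse \cite{BF} observed that $\theta$ can be estimated by a Robbins--Monro algorithm \cite{RM} driven by the estimating function
\begin{equation}\label{BFfun}
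\frac{Y\sin(2\pi(X-t))}{g(X)}.
\end{equation}
They assume that $g$ is known and twice differentiable, that $f$ is bounded, and that the noise is centered, with variance $\sigma^2$ and a moment of order greater than $2$. They also need the sign of $f_1=\int\cos(2\pi u)f(u)\,du$. If $4\pi|f_1|>1$, their estimator is asymptotically normal with variance
\begin{equation}\label{BFvar}
\frac{\varphi(\theta)}{4\pi|f_1|-1},\qquad\text{where}\quad
\varphi(\theta)=\int\frac{\sin^2(2\pi u)}{g(\theta+u)}\bigl(f^2(u)+\sigma^2\bigr)\,du.
\end{equation}
The best choice of the gain lowers this to $\varphi(\theta)/(4\pi^2f_1^2)$. Fraysse \cite{Fr} obtained the variance \eqref{BFvar} for unknown $g$, when both $f$ and $g$ are twice differentiable. These procedures use a single harmonic of $f$, and we shall see that they never reach the information bound.

Efficient estimators are available in neighboring models, but they are not recursive. In Gaussian white noise, Dalalyan, Golubev and Tsybakov \cite{DGT} and Dalalyan \cite{Da} prove first and second order efficiency of penalized likelihood estimators, for $f_1\neq0$ and Sobolev smoothness greater than $1$. Gamboa, Loubes and Maza \cite{GLM} and Vimond \cite{Vi} use Fourier methods to compare several curves on a fixed design. On the recursive side, Chen, Hong, Luo and Zhang \cite{CHLZ} recently analyzed stochastic gradient descent with a growing sieve in partially linear models.

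Our first aim is to attain the information bound of \eqref{model} with an algorithm
\[
\wh\theta_{n+1}=\pi\Bigl(\wh\theta_n+\frac{T_{n+1}}{n+1}\Bigr),
\]
where $\pi$ is a projection, that reads each observation once and does not store it. We replace \eqref{BFfun} by $W(X)\psi(X-t,Y)$. The weight $W$ estimates $1/g$, and the function $\psi$, odd in its first variable, is fitted to past data. We need no condition on $f_1$ and no assumption on the law of the noise. If $g$ is known, or has bounded variation as in \cite{BF,Fr}, then $f$ may be any measurable function for which $\theta$ is identifiable. If the information is finite, then $g$ needs no regularity at all.

Our second aim is to decide whether the result can hold when $f$ and $g$ are both unknown and rough. It cannot, and we determine the exact joint regularity at which it breaks down.

Several of our tools have a long history. Adaptation to an unknown noise density was achieved by Stone \cite{St} and Bickel \cite{Bi}. Fabian introduced it in the Robbins--Monro method \cite{Fa73}, and he also used a preliminary estimate to guide a recursion \cite{Fa78}. We fit $\psi$ through a variational formula of the type used by Huber \cite{HR}, which Cox \cite{Cox} turned into a score estimator. Undersmoothed nuisance estimates built on separate samples are studied by Newey and Robins \cite{NR}; see Holzmann and Meister \cite{HM} for inverse density weighting. Our lower bound uses random sign perturbations in the manner of Robins, Tchetgen Tchetgen, Li and van der Vaart \cite{RTLV}, who found the same exponent $1/2$ for missing data.

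The paper is organized as follows. Section 2 describes the algorithm and states its asymptotic properties. Section 3 shows that the variance and the regularity threshold are optimal. Section 4 gives examples. The results of Section 2 are proved in Section 5, and those of Section 3 in Section 6.

\section{Estimation of the shift}

We extend $g$ periodically. Integrals in $x$ or $u$ without bounds are taken over one period. The law of the noise is arbitrary, and we make two standing hypotheses.
\begin{itemize}
\item[$(\cH_1)$] The density $g$ is bounded and bounded away from zero.
\item[$(\cH_2)$] The function $f$ is Borel, even and $1$-periodic. There is no $s\in(0,1)$ such that $f(\cdot+s)=f$ almost everywhere. Moreover, $|\theta|<1/4$.
\end{itemize}
The condition on the period says that the only centers of symmetry of $f(\cdot-\theta)$ are the points of $\theta+\frac12\mathbb Z$. It is weaker than $f_1\ne0$. When $g$ is unknown, we add a third hypothesis.
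\begin{itemize}
\item[$(\cH_3)$] For some unknown $\gamma\in(1/2,1]$, as $s\to0$,
\[
\int\min\bigl(1,|f(x-\theta+s)-f(x-\theta)|\bigr)\,|g(x+s)-g(x)|\,dx=O(|s|^\gamma).
\]
\end{itemize}
This holds if one of $f$ and $g$ has bounded variation on a period. It also holds if $f$ and $g$ are H\"older continuous with exponents whose sum exceeds $1/2$.

Consider the harmonic mean
\[
H(u)=\frac{2g(\theta+u)g(\theta-u)}{g(\theta+u)+g(\theta-u)}.
\]
Suppose that $f$ coincides almost everywhere with an absolutely continuous function such that $\int f'^2<\infty$, and that the noise has an absolutely continuous density $p$ with $I_p=\int_\dR p'^2/p<\infty$. In this case, we set
\begin{equation}\label{info}
\cI=I_p\int H(u)f'(u)^2\,du,\quad
S(u,y)=f'(u)\frac{p'}{p}\bigl(y-f(u)\bigr),\quad
\ell(x,y)=\frac{H(x-\theta)S(x-\theta,y)}{\cI\,g(x)}.
\end{equation}
In all other cases, we set $\cI=\infty$, $1/\cI=0$ and $\ell=0$. The variable $\ell(X_1,Y_1)$ is centered, with variance $1/\cI$. Note that \emph{$(\cH_3)$ holds automatically, with $\gamma=1$, when $\cI<\infty$}.

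We now build the algorithm. Time is divided into the blocks $E_j=\{2^j+1,\dots,2^{j+1}\}$. Let $(k_j)_{j\ge1}$ be any sequence of integers tending to infinity with $1\le k_j\le j$. Put $z(y)=y/\sqrt{1+y^2}$, and let $V_k$ be the linear span of the functions
\[
e_{l,m}(u,y)=\sin(2\pi lu)\,z(y)^m,\qquad 1\le l\le k,\quad 0\le m\le k.
\]
For $\psi\in V_k$, we write $|\psi|$ for the Euclidean norm of its coefficients. Three objects are attached to each $j\ge1$.

\medskip\noindent\emph{The weight.} If $g$ is known, take $W_j=1/g$. Otherwise, cut $[-1/2,1/2)$ into $D_j=\lceil 2^j/j^2\rceil$ bins of equal length. Let $N_j(x)$ be the number of $n\in E_{j-1}$ such that $X_n$ lies in the bin of $x$, and take
\begin{equation}\label{weight}
W_j(x)=\min\Bigl(j^2,\ \frac{2^{j-1}+1}{D_j(N_j(x)+1)}\Bigr).
\end{equation}

\noindent\emph{The preliminary estimate.} On the regular grid of $[-1/4,1/4]$ with mesh $2^{-\lceil j/2\rceil-1}$, let $\tau_j$ be the smallest minimizer of
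\begin{equation}\label{pilot}
t\longmapsto\sum_{l=1}^{k_j}\Bigl(2^{-j}\sum_{n\in E_j}W_j(X_n)\,e_{l,1}(X_n-t,Y_n)\Bigr)^2.
\end{equation}

\noindent\emph{The estimating function.} For $\psi\in V_{k_j}$, define
\[
\wh A_j(\psi)=2^{-j}\sum_{n\in E_j}W_j(X_n)\,\partial_u\psi(X_n-\tau_j,Y_n),\qquad
\wh B_j(\psi)=2^{-j}\sum_{n\in E_j}W_j^2(X_n)\,\psi^2(X_n-\tau_j,Y_n).
\]
The strictly concave quadratic function $2\wh A_j(\psi)-\wh B_j(\psi)-|\psi|^2/k_j$ has a unique maximizer $\chi_j$ in $V_{k_j}$. Denote its maximum by $J_j$, and set
\[
\psi_{j+2}=\frac{\chi_j}{\max(J_j,1/k_j)},\qquad K_{j+2}=[\tau_j-2^{-j/3},\ \tau_j+2^{-j/3}].
\]

Let $\wh\theta_n=0$ for $n\le8$. For $j\ge3$ and $n+1\in E_j$, our estimator is given by
\begin{equation}\label{algo}
\wh\theta_{n+1}=\pi_{K_j}\Bigl(\wh\theta_n+\frac{T_{n+1}}{n+1}\Bigr),\qquad
T_{n+1}=W_j(X_{n+1})\,\psi_j(X_{n+1}-\wh\theta_n,Y_{n+1}),
\end{equation}
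where $\pi_{K_j}$ is the projection on $K_j$. We begin with almost sure convergence.

\begin{theorem}\label{thas}
Assume $(\cH_1)$, $(\cH_2)$ and, if $g$ is unknown, $(\cH_3)$. Then, almost surely, $\wh\theta_n$ converges to $\theta$, the projection in \eqref{algo} is active only finitely many times, and $J_j$ converges to $\cI$.
\end{theorem}

The next theorem is our main result.

\begin{theorem}\label{thclt}
Under the hypotheses of Theorem \ref{thas},
\begin{equation}\label{lin}
\sqrt n(\wh\theta_n-\theta)=\frac1{\sqrt n}\sum_{i=1}^n\ell(X_i,Y_i)+o_{\dP}(1).
\end{equation}
Consequently,
\begin{equation}\label{clt}
\sqrt n(\wh\theta_n-\theta)\liml\cN(0,1/\cI).
\end{equation}
In particular, $\sqrt n(\wh\theta_n-\theta)$ tends to zero in probability when $\cI=\infty$.
\end{theorem}

\begin{rem}
Under the hypotheses of \cite{BF}, we always have
\[
\frac1\cI<\frac{\varphi(\theta)}{4\pi^2f_1^2}\le\frac{\varphi(\theta)}{4\pi|f_1|-1}.
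\]
The second inequality is $(2\pi|f_1|-1)^2\ge0$. For the first one, suppose $\cI<\infty$. Let $U$ be uniform and independent of $\veps_1$, and put $Y=f(U)+\veps_1$ and $Q=Y\sin(2\pi U)$. Then $\varphi(\theta)=\dE[Q^2/H(U)]$ and $2\pi f_1=\dE[QS(U,Y)]$, so the Cauchy--Schwarz inequality gives $4\pi^2f_1^2\le\varphi(\theta)\cI$. Equality would make $Q$ proportional to $H(U)S(U,Y)$. This is impossible, as only the latter is centered given $U$.
\end{rem}

\begin{rem}
The objects $\tau_j$ and $\chi_j$ depend on $E_j$ only through the running sums of $W_j^r(X_n)e^{2\pi{\rm i}lX_n}z(Y_n)^m$, with $r=1,2$ and $0\le l,m\le2k_j$. Their computation can be spread over $E_{j+1}$. Hence one step costs $O(k_j^2)$ operations. When $g$ is known, $O(k_j^4)$ numbers are stored, and $k_j$ may grow as slowly as one wishes. When $g$ is unknown, $O(D_j)$ counters are also needed. The proofs only use that $j^2D_j=O(2^j)$ and that
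\begin{equation}\label{kappa}
D_j^{-\gamma}=O\bigl(2^{-(1/2+\kappa)j}\bigr)\quad\text{for some }\kappa\in(0,1/6).
\end{equation}
If $\cI<\infty$, then $n^\alpha$ counters at time $n$ are therefore enough, for any $\alpha\in(1/2,1)$.
\end{rem}

\begin{theorem}\label{thlil}
Under the hypotheses of Theorem \ref{thas}, we have the law of iterated logarithm
\[
\limsup_{n\to\infty}\Bigl(\frac n{2\log\log n}\Bigr)^{1/2}(\wh\theta_n-\theta)
=-\liminf_{n\to\infty}\Bigl(\frac n{2\log\log n}\Bigr)^{1/2}(\wh\theta_n-\theta)=\frac1{\sqrt\cI}\quad\text{a.s.}
\]
and the quadratic strong law
\[
\lim_{n\to\infty}\frac1{\log n}\sum_{i=1}^n(\wh\theta_i-\theta)^2=\frac1\cI\quad\text{a.s.}
\]
\end{theorem}

\begin{proof}
Theorems \ref{thas}--\ref{thlil} are proved in Section 5.
\end{proof}

\section{Optimality}

We first check that $1/\cI$ is the smallest possible variance, even for a statistician who knows $g$ and $p$. For a smooth even $1$-periodic function $k$, let $\dE_{t,k}$ be the expectation when $(\theta,f)$ is replaced by $(\theta+t,f+tk)$, with $g$ and $p$ unchanged.

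\begin{theorem}\label{thlam}
Assume $(\cH_1)$, $(\cH_2)$ and $\cI<\infty$. Let $L$ be bounded, continuous, even, and nondecreasing on $[0,\infty)$. Every sequence of estimators $(\wt\theta_n)$ satisfies
\[
\sup_k\ \sup_{c>0}\ \liminf_{n\to\infty}\ \sup_{|t|\le c/\sqrt n}\dE_{t,k}\bigl[L(\sqrt n(\wt\theta_n-\theta-t))\bigr]\ge\int L\,d\cN(0,1/\cI).
\]
Equality holds for $\wh\theta_n$.
\end{theorem}

Next, we show that the condition $\gamma>1/2$ in $(\cH_3)$ cannot be relaxed. Let $\mathcal P_a$ be the set of triples $(\theta,f,g)$ satisfying $(\cH_1)$ and $(\cH_2)$, in which the periodic functions $f$ and $g$ are H\"older continuous of order $a$. These triples satisfy the bound in $(\cH_3)$ with $\gamma=2a$. Thus $\wh\theta_n$, computed without knowing $g$, satisfies \eqref{clt} on all of $\mathcal P_a$ when $a>1/4$.

\begin{theorem}\label{thneg}
Let the noise be $\cN(0,1)$, and let $\wt\theta_n$ be any measurable function of the first $n$ observations.
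\begin{itemize}
\item[(i)] If $a<1/4$, there is a triple in $\mathcal P_a$ for which $\sqrt n(\wt\theta_n-\theta)$ is not tight.
\item[(ii)] If $\wt\theta_n$ satisfies \eqref{clt} whenever $f$ and $g$ are smooth, there is a triple in $\mathcal P_{1/4}$ for which $\sqrt n(\wt\theta_n-\theta)$ is not tight.
\end{itemize}
Hence there is an estimator satisfying \eqref{clt} on all of $\mathcal P_a$ if and only if $a>1/4$.
\end{theorem}

\begin{proof}
Theorems \ref{thlam} and \ref{thneg} are proved in Section 6.
\end{proof}

\begin{rem}
Theorem \ref{thneg} settles the exponent in $(\cH_3)$. We do not claim that the sum $1/2$ is the boundary for every pair of unequal H\"older exponents.
\end{rem}

\section{Examples}

The following values are exact asymptotic variances. We do not study finite sample behavior.

\subsection{A smooth shape}
The first experiment of \cite{BF} has $f(u)=\sum_{l=1}^8\cos(2\pi lu)$, a uniform design and $\cN(0,1)$ noise. Here $f_1=1/2$, $\varphi(\theta)=7/8$ and $\cI=408\pi^2$. The variance \eqref{BFvar} is about $667$ times larger than $1/\cI$. With the best gain, the ratio is still $357$. Under standard Cauchy noise, which \cite{BF,Fr} exclude, our algorithm has asymptotic variance $1/(204\pi^2)$.

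\subsection{A missing harmonic and a jump}
For $f(u)=\cos(4\pi u)+\cos(6\pi u)$, we have $f_1=0$, and \eqref{BFfun} has mean zero for every $t$. Nevertheless $(\cH_2)$ holds, and $\cI=26\pi^2I_p$ for a uniform design. For the square wave $f(u)=\operatorname{sign}(\cos 2\pi u)$, hypothesis $(\cH_3)$ holds and $\cI=\infty$. Thus $\wh\theta_n-\theta=o_\dP(n^{-1/2})$ for every noise and every unknown design satisfying $(\cH_1)$.

\section{Proofs of the asymptotic results}

The letters $C$ and $c$ denote positive constants that do not depend on $j$ or $n$. We write $R_j=\tO(x_j)$ if $R_j=O(j^Cx_j)$ almost surely for some $C$. Let $\cF_n$ be generated by the first $n$ observations, and put $\cG_j=\cF_{2^j}$. Then $W_j$ is $\cG_j$-measurable, while $\psi_j$ is $\cG_{j-1}$-measurable.

Let $\veps$ have the law of the noise, and let $\mu$ be the law of $(U,f(U)+\veps)$, where $U$ is uniform on a period and independent of $\veps$. This measure is invariant under $u\mapsto-u$.

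\subsection{A variational formula for the information}

Let $V=\bigcup_kV_k$. By the Stone--Weierstrass theorem and symmetrization, $V$ is dense in the subspace of $L^2(\mu)$ formed by the functions that are odd in $u$. For $\psi\in V$, put
\[
A(\psi)=\int\partial_u\psi\,d\mu,\qquad B(\psi)=\int\frac{\psi^2}{H(u)}\,d\mu.
\]
The function $G(a)=\dE[z(a+\veps)]$ is bounded and $C^1$, with $G'>0$. Set $b_l=\int\cos(2\pi lu)G(f(u))\,du$.

\begin{lemma}\label{lemvar}
The set $\{l\ge1:b_l\ne0\}$ is nonempty, with greatest common divisor $1$. Moreover,
\[
\cI=\sup_{\psi\in V}\bigl(2A(\psi)-B(\psi)\bigr)>0.
\]
If $\cI<\infty$, then $A(\psi)=\int\psi S\,d\mu$ for all $\psi\in V$.
\end{lemma}

\begin{proof}
The even function $G\circ f$ has the same almost everywhere periods as $f$, which gives the first claim. Since $A(e_{l,1})=2\pi lb_l$, the supremum is positive. In what follows, $F_v(u)=\dE[v(f(u)+\veps)]$.

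Suppose $\cI<\infty$. For $v=z^m$, the function $F_v$ is absolutely continuous, and an integration by parts in $y$ gives
\begin{equation}\label{weak}
F_v'(u)=-\dE\bigl[v(f(u)+\veps)\,S(u,f(u)+\veps)\bigr].
\end{equation}
An integration by parts in $u$ now gives $A(\psi)=\int\psi S\,d\mu$. Hence
\[
2A(\psi)-B(\psi)=\cI-\int\frac{(\psi-HS)^2}{H}\,d\mu.
\]
As $HS$ is odd in $u$, the supremum equals $\cI$.

It remains to show that a finite supremum forces $\cI<\infty$. In that case $A^2\le CB$ on $V$. By the Riesz theorem, there is an odd function $S\in L^2(\mu)$ such that $\int\partial_u\psi\,d\mu=\int\psi S\,d\mu$ on $V$. This identity also holds for $\psi=\cos(2\pi lu)z^m$, since both sides vanish. So \eqref{weak} holds in the sense of distributions for every polynomial $v$ in $z$. By uniform approximation, it holds for every continuous $v$ with finite limits at $\pm\infty$. Writing $s^2(u)=\dE[S^2(u,f(u)+\veps)]$, we obtain
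\begin{equation}\label{weak2}
|F_v'(u)|\le s(u)\,\dE[v^2(f(u)+\veps)]^{1/2}\quad\text{a.e.},\qquad\int s^2<\infty.
\end{equation}
Apply this to $v=z(\cdot-a)$ for rational $a$. For $u'<u$ in a set of full measure, we get
\[
|G(f(u)-a)-G(f(u')-a)|\le\int_{u'}^us
\]
for all rational $a$, and then for all real $a$ by continuity. Take $a=f(u')$ and use $|G(x)-G(0)|\ge c\min(1,|x|)$. This shows that $f$ has an absolutely continuous version with $|f'|\le Cs$.

Next, let $v$ range over a countable dense subset of $C^1_c(\dR)$. We have $F_v'(u)=f'(u)\dE[v'(f(u)+\veps)]$. Since $f$ is not constant, there is a point $u$ with $f'(u)\ne0$ and $s(u)<\infty$ at which \eqref{weak2} holds for all these $v$. By density and translation, $\dE[v'(\veps)]^2\le C\,\dE[v^2(\veps)]$ for all $v\in C_c^1(\dR)$. By Huber's theorem \cite[Theorem 4.2]{HR}, this is equivalent to the existence of an absolutely continuous density $p$ with $I_p<\infty$.
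\end{proof}

\subsection{The weights}

Call a real periodic function $F$ \emph{$L$-regular} if $|F|\le L$ and
\[
|F(x)-F(x')|\le L\bigl(|x-x'|+\min(1,|f(x-\theta)-f(x'-\theta)|)\bigr).
\]
If $\Psi$ is periodic in $x$ and bounded by $L$, together with its first derivatives, then the function $x\mapsto\dE[\Psi(x,f(x-\theta)+\veps)]$ is $2L$-regular.

\begin{lemma}\label{lemw}
Almost surely, $c\le W_j\le C$ for all large $j$, and $W_j\to1/g$ in $L^1$. Moreover, there is an almost surely finite $j_0$ with the following property. To each $\cG_{j-1}$-measurable $L$-regular function $F$, one can associate a $\cG_j$-measurable variable $\eta_j(F)$ such that
\begin{equation}\label{wbias}
\Bigl|\int(W_jg-1)F\,dx-2^{-j/2}\eta_j(F)\Bigr|\le CL\,2^{-(1/2+\kappa)j}\qquad\text{on }\{j\ge j_0\}
\end{equation}
and, for all $r\ge1$,
\begin{equation}\label{wtail}
\dP\Bigl(|\eta_j(F)|>C\bigl(\|F\|_2\sqrt r+L2^{-j/2}r\bigr)\Bigm|\cG_{j-1}\Bigr)\le2e^{-r}.
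\end{equation}
\end{lemma}

\begin{proof}
If $g$ is known, take $\eta_j=0$ and any $\kappa\in(0,1/6)$. Otherwise, let $\kappa$ satisfy \eqref{kappa}, and write $N=2^{j-1}$ and $h=1/D_j$, so that $Nh\ge cj^2$. We work conditionally on $\cG_{j-1}$. The count $N_\Delta$ of a bin $\Delta$ is binomial with parameters $N$ and $q_\Delta=\int_\Delta g\in[ch,Ch]$. By Chernoff's bound,
\[
\dP\Bigl(\max_\Delta\Bigl|\frac{N_\Delta}{Nq_\Delta}-1\Bigr|>j^{-1/4}\Bigr)\le2D_je^{-cj^{3/2}},
\]
which is summable. So, almost surely, $W_j=(1+o(1))h/q_\Delta$ on $\Delta$, uniformly over the bins. The bin averages $q_\Delta/h$ converge to $g$ in $L^1$, and the first claim follows. Also, for $j\ge j_0$, the weight $W_j$ is equal on each $\Delta$ to
\[
w_\Delta=\frac{(N+1)h}{\max(N_\Delta,Nq_\Delta/2)+1}.
\]
Put $\Sigma=\sum_\Delta w_\Delta\int_\Delta gF$ and $\eta_j(F)=2^{j/2}(\Sigma-\dE\Sigma)$.

The identity $\dE[(N+1)/(N_\Delta+1)]=(1-(1-q_\Delta)^{N+1})/q_\Delta$ and Chernoff's bound give
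\[
|\dE w_\Delta-h/q_\Delta|\le C(1+Nh)e^{-cNh}\le C2^{-j}.
\]
Furthermore,
\[
\sum_\Delta\frac h{q_\Delta}\int_\Delta gF-\int F
=\sum_\Delta\frac1{2q_\Delta}\iint_{\Delta\times\Delta}(g(x)-g(x'))(F(x)-F(x'))\,dx\,dx'.
\]
Substitute $x'=x+s$ with $|s|\le h$. By $(\cH_3)$, the right-hand side is at most $CLh^\gamma$ in absolute value. Together with \eqref{kappa}, this proves \eqref{wbias}.

Let $\bar F(x)$ be the average of $|F|$ over the bin of $x$. Changing $N_\Delta$ by one changes $w_\Delta$ by at most $C/(Nh)$. So moving one design point from $x$ to $x'$ changes $\Sigma$ by at most $C(\bar F(x)+\bar F(x'))/N$. The Doob martingale of $\Sigma$ therefore has increments bounded by $b=CL/N$, and the sum of their conditional variances is at most $v=C\|F\|_2^2/N$. Freedman's inequality \cite{Fre},
\[
\dP(|\Sigma-\dE\Sigma|\ge t)\le2\exp\Bigl(-\frac{t^2}{2(v+bt/3)}\Bigr),
\]
yields \eqref{wtail}.
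\end{proof}

\subsection{The estimating function}

Let $\psi_\infty=HS/\cI$ if $\cI<\infty$, and $\psi_\infty=0$ otherwise. In both cases,
\begin{equation}\label{center}
\ell(x,y)=\frac{\psi_\infty(x-\theta,y)}{g(x)},\qquad\dE[\psi_\infty(u,f(u)+\veps)]=0\quad\text{for a.e. }u.
\end{equation}
The criterion defining $\chi_j$ is nonnegative at its maximum, and $W_j\le Cj^2$. Hence $|\chi_j|^2\le2k_j\wh A_j(\chi_j)\le Cj^C|\chi_j|$. It follows that $|\chi_j|$, as well as $\psi_j$ and its derivatives of order at most two, are bounded by a deterministic quantity $Cj^C$.

\begin{lemma}\label{lemscore}
We have $\tau_j-\theta=\tO(2^{-j/2})$ and $A(\psi_j)=1+\tO(2^{-j/2})$. Almost surely, $J_j\to\cI$ and $\psi_j\to\psi_\infty$ in $L^2(\mu)$.
\end{lemma}

\begin{proof}
Let $\Psi(x,y)$ be $\cos(2\pi lx)z(y)^m$ or $\sin(2\pi lx)z(y)^m$, with $0\le l,m\le2k_j$. There are $O(j^2)$ such functions. Hoeffding's inequality given $\cG_j$ and the Borel--Cantelli lemma show that, uniformly in $\Psi$ and for $r=1,2$,
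\begin{equation}\label{moments}
2^{-j}\sum_{n\in E_j}W_j^r(X_n)\Psi(X_n,Y_n)=\int(W_j^rg)(\theta+u)\,\Psi(\theta+u,y)\,d\mu+\tO(2^{-j/2}).
\end{equation}
When $r=1$, we may replace $W_jg$ by $1$ on the right-hand side. This follows from Lemma \ref{lemw}, with $L=Cj$, and a union bound in \eqref{wtail} at level $2e^{-j}$.

By the symmetry of $f$, the $l$th inner average in \eqref{pilot} is thus $b_l\sin(2\pi l(\theta-t))+\tO(2^{-j/2})$, uniformly in $l$ and $t$. Comparing $\tau_j$ with the grid point nearest to $\theta$, we obtain
\[
\sum_{l\le k_j}b_l^2\sin^2(2\pi l(\theta-\tau_j))=\tO(2^{-j}).
\]
By Lemma \ref{lemvar}, there is a finite set of indices $l$ with $b_l\neq 0$ and greatest common divisor $1$. The sum of $b_l^2\sin^2(2\pi l(\theta-t))$ over this set vanishes only when $2(\theta-t)$ is an integer. On $[-1/4,1/4]$, its only zero is therefore $t=\theta$, where its second derivative is positive. So it is at least $c(t-\theta)^2$ on that interval, and $\tau_j-\theta=\tO(2^{-j/2})$.

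Let $\omega_j(u)$ be the mean of $(W_j^2g)(\theta+u)$ and $(W_j^2g)(\theta-u)$, and put $B_j(\psi)=\int\omega_j\psi^2\,d\mu$. By Lemma \ref{lemw}, almost surely, $c\le\omega_j\le C$ for large $j$ and $\omega_j\to1/H$ in measure. From \eqref{moments} and the bound on $\tau_j$, we have uniformly in $\psi\in V_{k_j}$
\[
\wh A_j(\psi)=A(\psi)+|\psi|\,\tO(2^{-j/2}),\qquad\wh B_j(\psi)=B_j(\psi)+|\psi|^2\,\tO(2^{-j/2}).
\]
Evaluating the criterion at a fixed $\psi\in V$ gives $\liminf J_j\ge2A(\psi)-B(\psi)$. Hence $\liminf J_j\ge\cI>0$ by Lemma \ref{lemvar}, and $\psi_{j+2}=\chi_j/J_j$ for large $j$. The first order condition for $\chi_j$ reads $J_j=\wh A_j(\chi_j)=\wh B_j(\chi_j)+|\chi_j|^2/k_j$. Therefore
\begin{equation}\label{foc}
A(\chi_j)=J_j+\tO(2^{-j/2}),\qquad B_j(\chi_j)\le J_j+o(1),
\end{equation}
which proves the claim on $A(\psi_j)$.

If $\cI=\infty$, then $J_j\to\infty$ and $B_j(\psi_{j+2})\le(J_j+o(1))/J_j^2\to0$, as required. If $\cI<\infty$, then Lemma \ref{lemvar} and \eqref{foc} give
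\[
\int\omega_j\Bigl(\chi_j-\frac S{\omega_j}\Bigr)^2d\mu=B_j(\chi_j)-2A(\chi_j)+\int\frac{S^2}{\omega_j}\,d\mu\le\int\frac{S^2}{\omega_j}\,d\mu-J_j+o(1).
\]
The last integral tends to $\cI$ by dominated convergence. Thus $J_j\to\cI$ and $\chi_j\to HS$ in $L^2(\mu)$.
\end{proof}

\subsection{Proof of Theorem \ref{thas}}

The convergence of $J_j$ is part of Lemma \ref{lemscore}. From now on, $j$ and $n$ are linked by $n+1\in E_j$. Since $\wh\theta_n\in K_{j-1}\cup K_j$, the same lemma gives $\wh\theta_n-\theta=O(2^{-j/3})$ almost surely. To control the projection, we study the drift and the noise of \eqref{algo}.

\medskip\noindent\emph{The drift.} We have $\dE[T_{n+1}|\cF_n]=\phi_j(\wh\theta_n)$, where
\[
\phi_j(t)=\int(W_jg)(\theta+u)\,\psi_j(u+\theta-t,y)\,d\mu.
\]
The function $F_j(x)=\dE[\psi_j(x-\theta,f(x-\theta)+\veps)]$ is $\cG_{j-1}$-measurable and $L_j$-regular, with $L_j=Cj^C$. It has integral zero, because $\psi_j$ is odd in $u$. With $\eta_j=\eta_j(F_j)$, Lemma \ref{lemw} gives
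\[
\phi_j(\theta)=2^{-j/2}\eta_j+\tO(2^{-(1/2+\kappa)j}).
\]
The same lemma applied to $\partial_u\psi_j$, together with Lemma \ref{lemscore}, gives $\phi_j'(\theta)=-1+\tO(2^{-j/2})$. Finally, $|\phi_j''|\le Cj^C$. As $\kappa<1/6$, Taylor's formula yields, uniformly over the block,
\begin{equation}\label{drift}
\rho_{n+1}:=\dE[T_{n+1}|\cF_n]+\wh\theta_n-\theta=2^{-j/2}\eta_j+\tO(2^{-(1/2+\kappa)j}).
\end{equation}

By \eqref{center} and Lemma \ref{lemscore}, $\|F_j\|_2\le\|\psi_j-\psi_\infty\|_{L^2(\mu)}\to0$ almost surely. Write $|\eta_j|=\delta_j\zeta_j$, where $\delta_j=\|F_j\|_2+L_j2^{-j/2}\to0$. By \eqref{wtail}, $\dE[\zeta_j^4|\cG_{j-1}]\le C$. The strong law for martingales then gives $\sum_{i\le j}\zeta_i^2=O(j)$, so $\sum_{i\le j}\eta_i^2=o(j)$ almost surely. Taking $r=2\log j$ in \eqref{wtail} also gives $\eta_j=o(\sqrt{\log j})$ almost surely. Hence $U_j=\sum_{i\le j}2^{(i-j)/2}|\eta_i|$ satisfies
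\[
U_j=o(\sqrt{\log j})\quad\text{and}\quad\sum_{i\le j}U_i^2=o(j)\qquad\text{a.s.}
\]
Moreover, $U_j\to0$ in probability. Indeed, the terms with $i<j/2$ contribute $o(1)$ almost surely. The others contribute at most $\sup_{i\ge j/2}\delta_i$ times $\sum_{i\le j}2^{(i-j)/2}\zeta_i$, and this last sum has bounded expectation.

Let $R_n=\sum_{i=9}^n\rho_i$. By \eqref{drift}, $|R_n|\le2^{j/2}U_j+O(n^{(1-\kappa)/2})$ almost surely. Consequently,
\begin{equation}\label{rem}
R_n=o_\dP(\sqrt n),\qquad R_n=o(\sqrt{n\log\log n})\ \text{ a.s.},\qquad\sum_{i\le n}\frac{R_i^2}{i^2}=o(\log n)\ \text{ a.s.}
\end{equation}

\noindent\emph{The noise.} Let $(M_n)$ be the martingale with $M_n=0$ for $n\le8$ and increments $\Delta M_{n+1}=T_{n+1}-\dE[T_{n+1}|\cF_n]$. These increments are bounded by $C(\log n)^C$. Write $\ell_n=\ell(X_n,Y_n)$. Evaluated at $(x,y)=(X_{n+1},Y_{n+1})$, the difference $T_{n+1}-\ell_{n+1}$ equals
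\[
W_j(x)\bigl[\psi_j(x-\wh\theta_n,y)-\psi_j(x-\theta,y)\bigr]+W_j(x)(\psi_j-\psi_\infty)(x-\theta,y)+\Bigl(W_j(x)-\frac1{g(x)}\Bigr)\psi_\infty(x-\theta,y).
\]
The first term is $\tO(2^{-j/3})$. The conditional second moments of the other two tend to zero, by Lemmas \ref{lemw} and \ref{lemscore} and dominated convergence. Since $\ell_{n+1}$ is centered, we deduce that
\begin{equation}\label{noise}
\dE[(\Delta M_{n+1}-\ell_{n+1})^2|\cF_n]\to0\quad\text{and}\quad\dE[(\Delta M_{n+1})^2|\cF_n]\to1/\cI\qquad\text{a.s.}
\end{equation}

We use Stout's theorem \cite{Sto} in the following form. If a martingale has increments bounded by $C(\log n)^C$, and its conditional variances converge almost surely to a constant $v>0$, then it obeys the law of iterated logarithm with constant $\sqrt v$. This gives
\begin{equation}\label{lilM}
\limsup_{n\to\infty}\frac{\pm M_n}{\sqrt{2n\log\log n}}=\frac1{\sqrt\cI}\qquad\text{a.s.}
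\end{equation}
when $\cI<\infty$. When $\cI=\infty$, apply the theorem to $M_n+\epsilon M_n'$ and to $M_n'$, where $M_n'$ is an independent simple random walk, and let $\epsilon\to0$. So \eqref{lilM} holds in all cases.

\medskip\noindent\emph{The projection.} Put $Z_n=n(\wh\theta_n-\theta)$ and $\Sigma_n=M_n+R_n$. If the projection is inactive at step $n+1$, then
\begin{equation}\label{tele}
Z_{n+1}=Z_n+(\wh\theta_n-\theta)+T_{n+1}=Z_n+\Sigma_{n+1}-\Sigma_n.
\end{equation}
Almost surely, from some time $n_0$ on, $\theta$ lies in $K_j$ at distance at least $cn^{-1/3}$ from its endpoints. The projection then moves a point toward $\theta$ without crossing it. Thus $Z_{n+1}>0$ implies $Z_{n+1}\le Z_n+\Sigma_{n+1}-\Sigma_n$, and the reverse inequality holds when $Z_{n+1}<0$. Summing these inequalities from the last change of sign, or from $n_0$ if there is none, we get
\[
|Z_n|\le|Z_{n_0}|+2\max_{i\le n}|\Sigma_i|=O(\sqrt{n\log\log n})\qquad\text{a.s.},
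\]
by \eqref{rem} and \eqref{lilM}. Hence, for large $n$, $\wh\theta_{n+1}$ is not an endpoint of $K_j$, and the projection is inactive. This proves Theorem \ref{thas}. Summing \eqref{tele}, we also obtain
\begin{equation}\label{final}
n(\wh\theta_n-\theta)=M_n+R_n+O(1)\qquad\text{a.s.}
\end{equation}

\subsection{Proof of Theorem \ref{thclt}}

By \eqref{noise}, the martingale $M_n-\sum_{i\le n}\ell_i$ has predictable quadratic variation $o(n)$ almost surely. Stop it just before this variation exceeds $\epsilon n$, apply Chebyshev's inequality, and let $\epsilon\to0$. This shows that it is $o_\dP(\sqrt n)$. Now \eqref{lin} follows from \eqref{rem} and \eqref{final}, and \eqref{clt} follows from the central limit theorem.

\subsection{Proof of Theorem \ref{thlil}}

The law of iterated logarithm follows from \eqref{rem}, \eqref{lilM} and \eqref{final}. For the quadratic strong law, let $Q_n=\sum_{i=2}^nM_{i-1}^2/(i(i-1))$. Summing the increments of $M_i^2/i$ gives
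\[
Q_n=\sum_{i=2}^n\frac{(\Delta M_i)^2}i+2\sum_{i=2}^n\frac{M_{i-1}\Delta M_i}i-\frac{M_n^2}n.
\]
The series $\sum_i((\Delta M_i)^2-\dE[(\Delta M_i)^2|\cF_{i-1}])/i$ is a martingale bounded in $L^2$. So, by \eqref{noise}, the first sum is $(1/\cI+o(1))\log n$ almost surely. The second sum is a martingale with predictable quadratic variation $O(Q_n)$, so it is $o(Q_n)+O(1)$ almost surely. The last term is $O(\log\log n)$. Therefore $\sum_{i\le n}M_i^2/i^2=(1/\cI+o(1))\log n$ almost surely. We conclude by \eqref{rem}, \eqref{final} and the triangle inequality in $\ell^2$.

\section{Proofs of the optimality results}

\subsection{Proof of Theorem \ref{thlam}}

Since $I_p<\infty$, the map $a\mapsto\sqrt p(\cdot-a)$ is Lipschitz and differentiable in $L^2(\dR)$. The map $t\mapsto(f+tk)(\cdot-\theta-t)$ is differentiable at $0$ in $L^2$, with derivative $(k-f')(\cdot-\theta)$. By composition, the submodel is differentiable in quadratic mean at $0$. Its score and its information are
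\begin{equation}\label{score}
(f'-k)(X-\theta)\,\frac{p'}p(\veps),\qquad\cI_k=I_p\int(f'-k)^2(u)\,g(\theta+u)\,du.
\end{equation}
Group $u$ with $-u$ and minimize pointwise. The minimum of $\cI_k$ over even $k\in L^2$ is $\cI$, and it is attained at
\begin{equation}\label{lfd}
k^*(u)=f'(u)\,\frac{g(\theta+u)-g(\theta-u)}{g(\theta+u)+g(\theta-u)},\qquad\text{for which}\quad f'-k^*=\frac{Hf'}{g(\theta+\cdot)}.
\end{equation}
By the local asymptotic minimax theorem \cite[Theorem 8.11]{vdV}, the risk in the submodel indexed by $k$ is at least $\int L\,d\cN(0,1/\cI_k)$. Letting $k$ tend to $k^*$ in $L^2$ proves the lower bound.

The covariance of $\ell(X,Y)$ with the score \eqref{score} is $(I_p/\cI)\int Hf'(f'-k)=1$, because $Hf'k$ is odd. By \eqref{lin} and Le Cam's third lemma, $\sqrt n(\wh\theta_n-\theta-t_n)$ converges in law to $\cN(0,1/\cI)$ under $t_n$ whenever $\sqrt n\,t_n$ converges. This gives equality for $\wh\theta_n$.

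\subsection{Proof of Theorem \ref{thneg}}

\noindent\emph{Step 1: a category argument.} Fix $a\le1/4$. Let $\Lambda$ be the closure of the smooth periodic functions in the H\"older norm of order $a$. It contains the periodic Lipschitz functions. Let $\Omega\subset\mathcal P_a$ be the set of $\omega=(\theta,f,g)\in\dR\times\Lambda^2$ such that $|\theta|<1/4$, $f$ is even, $f_1>0$, $g>0$ and $\int g=1$. This is an open subset of a complete metric space, and smooth triples are dense in it. For an integer $K\ge1$, put
\[
O_K=\bigl\{\omega\in\Omega:\ \dP_\omega(\sqrt n|\wt\theta_n-\theta|>K)>1/3\text{ for some }n\bigr\}.
\]
The law of the sample is continuous in $\omega$ for the total variation distance, so $O_K$ is open. Tightness fails at every point of $\bigcap_KO_K$. By Baire's theorem, it suffices to show that $O_K$ meets every neighborhood of a smooth triple $\omega_0=(\theta_0,f_0,g_0)$.

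\medskip\noindent\emph{Step 2: a mixture.} Let $H$, $k^*$, $\cI$ and $\ell$ refer to $\omega_0$, and let $q=Hf_0'$, which is smooth and odd. Given an integer $D$, take independent uniform signs $\lambda=(\lambda_0,\dots,\lambda_D)$. Define an even periodic function by
\[
w_\lambda(u)=\sum_{b=0}^D\lambda_b\,\upsilon(2D|u|-b)\quad\text{for }|u|\le\tfrac12,\qquad\upsilon(x)=\cos(\pi x/2)\,\mathbf 1_{\{|x|\le1\}}.
\]
Then $|w_\lambda|\le\sqrt2$, and $w_\lambda$ is $CD$-Lipschitz. Denoting by $\mathsf E$ the average over the signs, we have $\mathsf Ew_\lambda(u)=0$ and $\mathsf Ew_\lambda^2(u)=1$ for all $u$. Each sign affects $w_\lambda$ on a set of measure at most $2/D$.

For $0<\alpha\le\beta\le1$ and $\delta=\alpha\beta$, define $\omega_\lambda=(\theta_0+\delta,f_\lambda,g_\lambda)$ by
\[
f_\lambda=f_0+\delta k^*+\alpha w_\lambda,\qquad g_\lambda(x)=g_0(x)+\beta\,(qw_\lambda)(x-\theta_0-\delta).
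\]
The function $f_\lambda$ is even, and $\int g_\lambda=1$ because $qw_\lambda$ is odd. The distance from $\omega_\lambda$ to $\omega_0$ is at most $C\beta D^a$. So $\omega_\lambda\in\Omega$ when this quantity is small, which we now assume.

Write $w=w_\lambda(x-\theta_0-\delta)$ and $m=q(x-\theta_0-\delta)/g_0(x)$. By \eqref{lfd},
\[
c_\lambda(x):=\frac{g_\lambda(x)}{g_0(x)}-1=\beta mw,\qquad
d_\lambda(x):=f_\lambda(x-\theta_0-\delta)-f_0(x-\theta_0)=\alpha w-\delta m+O(\delta^2),
\]
where the remainder does not depend on $\lambda$. The shift is thus hidden by the correlation between the two perturbations:
\begin{equation}\label{cancel}
\mathsf E[(1+c_\lambda)d_\lambda]=O(\delta^2)\qquad\text{uniformly in }x.
\end{equation}

Let $\mathbb Q_n$ be the mixture over $\lambda$ of the laws of $n$ observations under $\omega_\lambda$, and let $L_n$ be its likelihood ratio with respect to $\omega_0$. Let $\lambda'$ be an independent copy of $\lambda$. As the noise is Gaussian and $\int g_0c_\lambda=0$, we have $\dE_{\omega_0}[L_n^2]=\mathsf E(1+\Xi)^n\le\mathsf Ee^{n\Xi}$, where
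\[
\Xi=\int g_0\Bigl[c_\lambda c_{\lambda'}+(1+c_\lambda)(1+c_{\lambda'})\bigl(e^{d_\lambda d_{\lambda'}}-1\bigr)\Bigr]dx.
\]
Using $\mathsf Ec_\lambda=0$, $|d_\lambda|\le C\alpha$ and \eqref{cancel}, we get
\[
\mathsf E\,\Xi=\sum_{i\ge1}\frac1{i!}\int g_0\,\bigl(\mathsf E[(1+c_\lambda)d_\lambda^i]\bigr)^2dx\le C\alpha^4.
\]
The integrand of $\Xi$ is $O(\beta^2)$, so changing one of the $2D+2$ signs changes $\Xi$ by at most $C\beta^2/D$. Hoeffding's lemma, applied to the Doob martingale of $\Xi$, gives
\begin{equation}\label{chi}
\dE_{\omega_0}[L_n^2]\le\exp\bigl(Cn\alpha^4+Cn^2\beta^4/D\bigr).
\end{equation}

\noindent\emph{Step 3: proof of (i).} Choose $s>0$ such that $a(1+5s)<1/4-s$, and take
\[
\alpha=n^{-1/4-s},\qquad\beta=(2K+1)n^{-1/4+s},\qquad D=\lceil n^{1+5s}\rceil.
\]
Then $\omega_\lambda\to\omega_0$ uniformly in $\lambda$. By \eqref{chi}, the total variation distance between $\mathbb Q_n$ and the law under $\omega_0$ tends to zero. Since $\sqrt n\,\delta=2K+1$, the estimator cannot be within $K/\sqrt n$ of both $\theta_0$ and $\theta_0+\delta$. Therefore
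\[
\dP_{\omega_0}(\sqrt n|\wt\theta_n-\theta_0|>K)+\mathbb Q_n(\sqrt n|\wt\theta_n-\theta_0-\delta|>K)\ge1-o(1).
\]
For large $n$, either $\omega_0$ or some $\omega_\lambda$ belongs to $O_K$. This proves (i).

\medskip\noindent\emph{Step 4: asymptotic linearity along a subsequence.} Let $a=1/4$, and assume the hypothesis of (ii). We claim that, after replacing $\omega_0$ by an arbitrarily close smooth triple, $\wt\theta_n$ satisfies \eqref{lin} under $\omega_0$ along a subsequence. Put
\[
\Gamma_t(u)=\int_{\theta_0+t-u}^{\theta_0+t+u}g_0(x)\,dx,\qquad f^{(t)}=f_0\circ\Gamma_0^{-1}\circ\Gamma_t,\qquad\omega_t=(\theta_0+t,f^{(t)},g_0).
\]
The map $\Gamma_t$ is an odd smooth diffeomorphism of $\dR$ with $\Gamma_t(u+1)=\Gamma_t(u)+2$. So, for small $t$, $(\omega_t)$ is a continuous curve of smooth triples in $\Omega$. Differentiation shows that $\partial_tf^{(t)}$ is the function \eqref{lfd} associated with $\omega_t$. Hence, at every $t$, this submodel has score $\cI\ell$ and information $\cI$, both evaluated at $\omega_t$.

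We now use Bahadur's lemma \cite[Lemma 8.10]{vdV}. It states that if $\sqrt n(\wt\theta_n-\theta_0-t)$ has a limit law under $\omega_t$ for every $t$, then, along a subsequence and for almost every $(t,h)$, the variable $\sqrt n(\wt\theta_n-\theta_0-t)-h$ has the same limit law under $\omega_{t+h/\sqrt n}$. Pick a small $t$ for which this holds for almost every $h$, and rename $\omega_t$ as $\omega_0$. Along a further subsequence,
\[
\Bigl(\sqrt n(\wt\theta_n-\theta_0),\ \frac1{\sqrt n}\sum_{i=1}^n\ell(X_i,Y_i)\Bigr)\liml(Z,Z')\qquad\text{under }\omega_0,
\]
where $Z$ and $Z'$ both have law $\cN(0,1/\cI)$. By Le Cam's third lemma,
\[
\dE\bigl[(Z-h)\exp(h\cI Z'-h^2\cI/2)\bigr]=0
\]
for almost every $h$. The left-hand side is smooth in $h$, and its derivative at $0$ gives $\dE[ZZ']=1/\cI$. Thus $Z=Z'$, which proves the claim.

\medskip\noindent\emph{Step 5: proof of (ii).} Let $n$ run through this subsequence. With $K'=K+1+2/\sqrt\cI$ and a fixed $\epsilon>0$, take
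\[
\alpha=\beta=\sqrt{K'}\,n^{-1/4},\qquad D=\lceil\epsilon n\rceil.
\]
Since $\beta D^{1/4}\to\sqrt{K'}\,\epsilon^{1/4}$, a small $\epsilon$ puts all the $\omega_\lambda$ in the prescribed neighborhood for large $n$. By \eqref{chi}, $\dE_{\omega_0}[L_n^2]$ is bounded. By the Cauchy--Schwarz inequality, the remainder in the expansion of Step 4 then also tends to zero in $\mathbb Q_n$-probability.

Here $\ell(x,y)=-q(x-\theta_0)(y-f_0(x-\theta_0))/(\cI g_0(x))$. Its mean under $\omega_\lambda$ is
\[
m_\lambda=-\frac1\cI\int q(x-\theta_0)(1+c_\lambda)d_\lambda\,dx.
\]
By \eqref{cancel}, $\mathsf Em_\lambda=O(1/n)$. Each sign changes $m_\lambda$ by at most $C\alpha/D$, so its variance is at most $C\alpha^2/D=O(n^{-3/2})$ by the Efron--Stein inequality. Hence $n\,\mathsf Em_\lambda^2\to0$. The second moment of $\ell$ under $\omega_\lambda$ tends to $1/\cI$ uniformly in $\lambda$. So the second moment of $n^{-1/2}\sum_{i\le n}\ell(X_i,Y_i)$ under $\mathbb Q_n$ is at most $1/\cI+o(1)$. As $\sqrt n\,\delta=K'$, Chebyshev's inequality gives
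\[
\mathbb Q_n(\sqrt n|\wt\theta_n-\theta_0-\delta|>K)\ge\mathbb Q_n\bigl(\sqrt n|\wt\theta_n-\theta_0|<1+2/\sqrt\cI\bigr)\ge\frac34-o(1).
\]
Some $\omega_\lambda$ therefore belongs to $O_K$, which proves (ii). The last assertion of Theorem \ref{thneg} follows from (i), (ii) and Theorem \ref{thclt}.

\end{document}
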